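\documentclass[aps,prd,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Improved Upper Bound to the Entropy of a Self-Gravitating Charged System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The upper bound $S\le\pi(2ER-q^2)/\hbar$ to the entropy of a charged system was derived for test bodies. We obtain a stronger bound for static spherical systems of {\it arbitrary} compactness. Assuming the null energy condition and the generalized covariant entropy bound, we show that $S\le\pi[2ER-\frac13(4-\sigma^2)q^2]/\hbar$, where $\sigma=\hbar S/\pi R^2\le1$. The factor multiplying $q^2$ thus runs from $4/3$ for weak gravity to $1$ for black holes, and neither value can be increased. The key step is an estimate, valid in full general relativity, of the area lost by a light front which sweeps across the system.
\end{abstract}
\maketitle

Black-hole thermodynamics assigns the entropy $A/4\hbar$ to a horizon of area $A$ (we set $G=c=1$). By requiring the generalized second law (GSL) to hold when a box is lowered into a black hole, Bekenstein \cite{Bek} inferred that a system of energy $E$ and radius $R$ obeys $S\le2\pi ER/\hbar$. Versions of this inequality have since been proved in flat-space quantum field theory \cite{Casini,HLM}.

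For a system of charge $q$ one expects more. Zaslavskii \cite{Zas} proposed, for a charged black hole in equilibrium with radiation,
\begin{equation}\label{old}
S\le\pi(2ER-q^2)/\hbar\ .
\end{equation}
Hod \cite{Hod1,Hod2} and Bekenstein and Mayo \cite{BM} derived Eq.~(\ref{old}) for ordinary bodies from the GSL, fixing the $q^2$ term by means of the electrostatic self-force near a horizon. Linet \cite{Linet} recovered it using a Kerr--Newman hole, and Gour \cite{Gour} proposed related bounds for extensive systems. To our knowledge, Eq.~(\ref{old}) is still the tightest published bound in terms of $E$, $q$ and $R$ for a nonrotating system.

Two questions remain. The gedanken experiments neglect the body's own gravity, while the Reissner-Nordstr\"om (RN) black holes, which saturate Eq.~(\ref{old}), lie at the opposite extreme. Does the bound hold in between? And is the $q^2$ term as large as it can be for a system which is {\it not} a black hole? We shall answer both questions for static spherical systems: the bound holds at every compactness, and it can be tightened whenever $q\neq0$ and the system's boundary is not a horizon.

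Our entropy postulate is the generalized covariant entropy bound \cite{Bousso99,FMW}. Let a null hypersurface $L$ be generated by null geodesics which leave a spacelike two-surface $B$ orthogonally, have nonpositive expansion, and are stopped no later than their first caustic. If their end points form the surface $B'$, the entropy crossing this {\it light-sheet} obeys
\begin{equation}\label{gceb}
S_L\le[A(B)-A(B')]/4\hbar\ .
\end{equation}
This postulate is stronger than the GSL. It has been proved under a hydrodynamic hypothesis on the entropy flux \cite{FMW}, and for quantum fields when gravity is weak \cite{BCFM}; in general it is a conjecture. We apply it only to a light-sheet which crosses all of the system's matter.

The idea of passing a light front through a body is due to Bousso \cite{Bousso03}, who obtained Bekenstein's bound from Eq.~(\ref{gceb}) to first order in the gravitational field, for a compactly supported stress tensor. Pesci \cite{Pesci} argued for the neutral bound at any strength of gravity, using a local thermodynamic length scale suggested by Eq.~(\ref{gceb}). We shall instead solve the light-front problem in the nonlinear theory, with the Coulomb field included and with no local description of the entropy.

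We consider a static, spherically symmetric system contained, together with any walls, in a sphere of area $4\pi R^2$. Its metric can be written as
\begin{equation}\label{metric}
ds^2=-F(w)\,dt^2+\frac{dw^2}{F(w)}+r(w)^2(d\vartheta^2+\sin^2\vartheta\,d\varphi^2)\ .
\end{equation}
For $w\ge R$ it is the RN metric, $r=w$ and $F=1-2E/w+q^2/w^2$. The functions $F$ and $r$ are smooth on $w_0\le w\le R$, are positive for $w_0<w\le R$, and join the exterior with continuous first derivatives. The inner end $w_0$ is either a regular center or a black-hole horizon. In the second case $S$ denotes the matter entropy {\it plus} the entropy of the hole. We assume that the total stress tensor obeys the null energy condition. No equation of state is assumed, and the pressure may be anisotropic.

It is convenient to define
\begin{equation}\label{par}
m=\frac{2E}{R}-\frac{4q^2}{3R^2}\ ,\qquad \epsilon=\frac{q^2}{3R^2}\ ,\qquad f\equiv F(R)=1-m-\epsilon>0\ ,
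\end{equation}
and to set $R=1$ until the end of the derivation. With primes denoting $d/dw$, Einstein's equations give
\begin{equation}\label{ein}
8\pi(\rho+p_r)=-\frac{2Fr''}{r}\ ,\qquad 8\pi(\rho+p_\perp)=\frac{1-W'}{r^2}\ ,\qquad W\equiv Frr'-\tfrac12r^2F'\ .
\end{equation}
The null energy condition therefore reads $r''\le0$ and $W'\le1$. At the boundary $r=r'=1$ and $W=1-\frac32m$. Integrating inward, we find $r'\ge1$ and $r\le w$, and hence
\begin{equation}\label{nec}
(r/w)'\ge0\ ,\qquad W\ge w-\tfrac32m
\end{equation}
throughout the system. Since $W(w_0)\le0$ both at a center and at a horizon, $m\ge\frac23w_0\ge0$.

These inequalities limit the bending of light inside the system. A null geodesic with unit energy and angular momentum $b>0$, moving in a meridian plane, satisfies
\begin{equation}\label{geo}
\dot\vartheta=b/r^2\ ,\qquad \dot w^2=1-b^2F/r^2\ ,\qquad \ddot w=b^2W/r^4\ .
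\end{equation}
Put $v=1/w$, so that $dv/d\vartheta=-r^2\dot w/(bw^2)$. Differentiating once more and using Eq.~(\ref{nec}), we obtain
\begin{equation}\label{binet}
\frac{d^2v}{d\vartheta^2}=-\frac{W}{w^2}-\frac{r^2\dot w^2}{b^2}\left(\frac{r^2}{w^2}\right)'\le-v+\tfrac32mv^2\ .
\end{equation}
Equality would give the orbit equation of a Schwarzschild field of mass $m/2$.

The solutions of that equation are elliptic functions, but an elementary comparison function will suffice. For $0<\vartheta<\pi$ let $s=\sin(\vartheta/2)$, $C=\cos(\vartheta/2)$, and
\begin{equation}\label{Z}
D=\sqrt{C^2+mvs^2}\ ,\qquad Z(\vartheta,v)=\frac vs\left(D-\frac1{2D}\right)\ .
\end{equation}
The relation $dv/d\vartheta=Z$ is a rewriting of the approximate light-bending formula which Beloborodov \cite{Belo} found for neutron stars. We shall show that it provides an {\it exact} one-sided estimate. Direct differentiation gives
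\begin{align}
\partial_\vartheta Z&=-\frac{vC}{4s^2D^3}\ ,\label{Zt}\\
Z\,\partial_vZ&=\frac v{s^2}\left[D^2-1+\frac1{4D^2}+(D^2-C^2)\left(\frac12-\frac1{8D^4}\right)\right]\ .
\end{align}
By the definition of $D$ we also have $v-\frac32mv^2=(v/s^2)[1-C^2-\frac32(D^2-C^2)]$. The sum of these three expressions is
\begin{equation}\label{square}
\partial_\vartheta Z+Z\,\partial_vZ+v-\tfrac32mv^2=\frac{v(D-C)^2}{8s^2D^4}\ge0\ .
\end{equation}
Along a ray, set $\delta=dv/d\vartheta-Z$. Equations (\ref{binet}) and (\ref{square}) give $d\delta/d\vartheta\le-(\partial_vZ)\delta$, so that $\delta\exp(\int\partial_vZ\,d\vartheta)$ cannot increase. Consequently, a ray which starts with $dv/d\vartheta=Z$ obeys
\begin{equation}\label{comp}
dv/d\vartheta\le Z(\vartheta,v)
\end{equation}
for as long as it remains in the system with $\vartheta<\pi$.

We now choose the initial surface. On the boundary $w=1$ define
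\begin{equation}\label{zeta}
\zeta(\vartheta)=Z(\vartheta,1)\ ,\qquad N(\vartheta)=\frac{\zeta}{\sqrt{\zeta^2+f}}\ ,
\end{equation}
with $N(0)=1$. From here on $D$ is evaluated at $v=1$, that is, $D^2=1-(1-m)s^2$. Let $K$ be the cap, centered on the north pole, on which $2D^2>1$, or equivalently $N>0$. If $m<\frac12$, its rim lies at an angle $\vartheta_0<\pi$. If $m\ge\frac12$, we take $K$ to be the whole sphere less the south pole. The surface $B$ is
\begin{equation}\label{B}
w=1\ ,\qquad t=\tau(\vartheta)\equiv\int_0^\vartheta\frac{d\tilde\vartheta}{\sqrt{\zeta^2+f}}\ ,\qquad (\vartheta,\varphi)\in K\ .
\end{equation}
Its induced metric is $N^2d\vartheta^2+\sin^2\vartheta\,d\varphi^2$. It is therefore spacelike, with area
\begin{equation}\label{AB}
A(B)=\int_KN\,d\Omega\ .
\end{equation}
Write $n=-\dot w$ for the inward velocity of a ray. The future-directed ingoing rays orthogonal to $B$ have $b=d\tau/d\vartheta$ and $n=N$. They thus start with $dv/d\vartheta=n/b=\zeta$, as Eq.~(\ref{comp}) requires.

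We must check that these rays do not expand. Extend their tangent $k^a=(1/F,-n,b/r^2,0)$ to a stationary vector field near $B$. On $B$ the expansion is
\begin{equation}
\Theta=\nabla_ak^a=-2n-\partial_wn+\partial_\vartheta b+b\cot\vartheta\ .
\end{equation}
The last of Eqs.~(\ref{geo}) gives $n\,\partial_wn=b\,\partial_\vartheta n+b^2(1-\frac32m)$. Substituting this and $n=b\zeta$, we find
\begin{equation}\label{theta1}
\Theta=-\frac b\zeta\left[\frac{d\zeta}{d\vartheta}+2\zeta^2-\zeta\cot\vartheta+1-\tfrac32m\right]\ .
\end{equation}
The bracket is evaluated with Eq.~(\ref{Zt}) and the identities $\cot\vartheta=[C-1/(2C)]/s$ and $1-\frac32m=(1+\frac12C^2-\frac32D^2)/s^2$. The result is
\begin{equation}\label{theta2}
\Theta=-\frac b\zeta\,\frac{(D-C)^2}{s^2}\left[\frac12+\frac{2D^2-1}{4CD^3}\right]\le0\ ,
\end{equation}
because $2D^2>1$ on $K$. The inequality extends to the north pole by continuity.

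In a strong field the rays may cross one another, so the light-sheet must be defined with some care. Let $d(y,x)$ be the shortest light travel time between two spatial points, along paths lying within the system. This is the distance in the optical metric $dw^2/F^2+r^2d\Omega^2/F$. Define $L$ as the hypersurface $t=u(x)$, where
\begin{equation}\label{u}
u(x)=\min_{y\in\overline K}\,[\tau(y)+d(y,x)]
\end{equation}
is the time of first arrival. The minimum is attained, since the system is optically complete (a horizon lies at infinite optical distance). Every static world line in the system crosses $L$ exactly once, so $S_L$ is the {\it entire} matter entropy.

To see that $L$ is a light-sheet of $B$, take $x\notin\overline K$ and let $y$ be a minimizing point. Suppose first that $m<\frac12$ and that $y$ lies on the rim. There $d\tau/d\vartheta=f^{-1/2}$, so that $\tau$ has unit optical slope. Moving $y$ into the cap would then lower $\tau+d$, unless the path starts tangentially to the boundary. But $W(1)>0$ for $m<\frac12$, so by Eq.~(\ref{geo}) the boundary is strictly convex in the optical metric, and no shortest path starts tangentially. Suppose next that $m\ge\frac12$ and that $y$ is the south pole. There $\tau$ has a conical maximum. A displacement of $y$ which does not increase $d$ to first order then lowers $\tau+d$, so this case is excluded as well.

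Hence $y\in K$, and the first variation with respect to $y$ shows that the path leaves $B$ orthogonally. It has $fb^2<1$, so by Eq.~(\ref{geo}) it can meet the boundary only transversally. A shortest path has no corners, and so it does not meet the boundary again before its end. Thus $L$ is generated by null geodesics orthogonal to $B$, each followed only while it minimizes, and therefore not beyond a caustic. Equation (\ref{theta2}), the Raychaudhuri equation and the null energy condition give $\Theta\le0$ along all of them.

We next bound the final area from below. Let $m<\frac12$, and consider a boundary point with $\vartheta_0<\vartheta<\pi$. The generator which reaches it is not the axial ray, so it has $b>0$. It cannot have crossed the axis $\vartheta=\pi$: rotating its initial segment about that axis would otherwise give an equally short path with a corner. Equation (\ref{comp}) therefore applies up to the exit point, where it gives $n/b\le\zeta(\vartheta)<0$. Since $n^2+fb^2=1$, this is equivalent to
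\begin{equation}\label{exit}
n\le N(\vartheta)<0\ .
\end{equation}
The function $u$ is Lipschitz, and $\partial_\vartheta u=b$ almost everywhere on this part of the boundary. The area element of the exit surface is thus $\sqrt{1-fb^2}\,d\Omega=|n|\,d\Omega\ge-N\,d\Omega$. Generators which stop elsewhere can only add to $A(B')$. Combining this with Eq.~(\ref{AB}), we obtain an integral over the {\it whole} sphere,
\begin{equation}\label{loss}
A(B)-A(B')\le\oint N\,d\Omega\ .
\end{equation}
For $m\ge\frac12$, Eq.~(\ref{loss}) follows at once from Eq.~(\ref{AB}).

If the system contains a black hole of area $A_H$, we also stop the generators on a sphere just outside its horizon. All of them have $b\le f^{-1/2}$, so Eq.~(\ref{geo}) shows that $n^2\to1$ uniformly as $w\to w_0$. In particular, none turns around inside that sphere, and $L$ still covers everything outside it. The additional final area is $\oint|n|r^2d\Omega$, which tends to $A_H$. The right-hand side of Eq.~(\ref{loss}) is then lowered by $A_H$. In either case Eq.~(\ref{gceb}) yields $4\hbar S\le\oint N\,d\Omega$ for the total entropy $S$.

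The remaining integral is elementary. Put $z=s^2D^2=s^2-(1-m)s^4$, which starts at $0$ on the north pole and ends at $m$ on the south pole. Then $dz=(2D^2-1)\,d(s^2)$, $d\Omega=4\pi\,d(s^2)$, and
\begin{equation}
N=\frac{2D^2-1}{\sqrt{(2D^2-1)^2+4fz}}=\frac{2D^2-1}{\sqrt{1-4\epsilon z}}\ .
\end{equation}
It follows that
\begin{equation}\label{Phi}
\Phi\equiv\frac1{4\pi}\oint N\,d\Omega=\int_0^m\frac{dz}{\sqrt{1-4\epsilon z}}=\frac{2m}{1+\sqrt{1-4\epsilon m}}\ .
\end{equation}
Restoring $R$, we have $S\le\pi R^2\Phi/\hbar$. This is our main result:
\begin{equation}\label{main}
S\le\frac{4\pi\left(ER-\frac23q^2\right)/\hbar}{1+\sqrt{1-\dfrac{8q^2}{3R^4}\left(ER-\frac23q^2\right)}}\ .
\end{equation}
No expansion in $E/R$ or $q/R$ has been made. The area estimate is a consequence of Einstein's equations and the null energy condition alone. The postulate (\ref{gceb}) serves only to convert it into a statement about entropy.

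To compare Eq.~(\ref{main}) with Eq.~(\ref{old}), note that $\Phi=m+\epsilon\Phi^2$, while $R^2(m+\epsilon)=2ER-q^2$. Therefore
\begin{equation}\label{gain}
\pi R^2\Phi=\pi(2ER-q^2)-\tfrac13\pi q^2(1-\Phi^2)\ .
\end{equation}
Moreover $0\le\Phi<1$, since $m\ge0$ and $N<1$ away from the north pole. The new bound is thus {\it strictly} stronger than Eq.~(\ref{old}) for every charged system in our class. For $q=0$ it gives Bekenstein's bound at any compactness. Let $\sigma=\hbar S/\pi R^2$ be the entropy as a fraction of that of a black hole of the same size. The function $\sigma-\epsilon\sigma^2$ increases on $0\le\sigma\le\Phi$, because $2\epsilon\Phi\le1$. Hence $\sigma-\epsilon\sigma^2\le m$, or
\begin{equation}\label{running}
S\le\pi\left[2ER-\tfrac13(4-\sigma^2)\,q^2\right]/\hbar\ .
\end{equation}
For weak gravity $\sigma\ll1$, and the charge term is larger than that of Eq.~(\ref{old}) by one third.

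Both limiting values of the coefficient in Eq.~(\ref{running}) are optimal. Consider first an RN black hole, and let $R$ approach its outer horizon. Then $m+\epsilon\to1$ with $\epsilon\le\frac13$, so that $\Phi\to1$. Thus {\it every} RN black hole saturates Eq.~(\ref{main}). This saturation fixes the coefficient of $q^2$ only at $\sigma=1$, which explains how a tighter bound can coexist with it.

Consider next a de Sitter core, $r=w$ and $F=1-q^2w^2/3R^4$, bounded by a charged layer of negligible mass. This exact solution, studied by Lemos and Zanchin \cite{LZ}, is a relativistic form of Poincar\'e's electron. It obeys the null energy condition and joins the RN metric with continuous first derivatives when $ER=\frac23q^2$. It exists for arbitrarily small $q/R$. The right-hand side of Eq.~(\ref{main}) vanishes for this system, so any coefficient larger than $4/3$ would assign it a negative entropy. We do not claim that Eq.~(\ref{main}) is optimal between these two limits.

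The exterior entered the derivation only through $F$ and $W$ at the boundary, and Eqs.~(\ref{nec})--(\ref{Phi}) did not use the sign of $\epsilon$. A magnetic charge $g$ is therefore included by the replacement $q^2\to q^2+g^2$. A cosmological constant leaves $m$ unchanged and adds $\Lambda R^2/3$ to $\epsilon$. For a neutral system with $\Lambda=3/\ell^2$ and mass parameter $E$, Eq.~(\ref{Phi}) gives
\begin{equation}\label{dS}
S\le\frac{\pi\ell^2}{2\hbar}\left(1-\sqrt{1-8ER/\ell^2}\right)\ .
\end{equation}
Let $R$ approach a cosmological horizon of radius $r_c\ge\ell/\sqrt2$. The right-hand side then tends to $\pi(\ell^2-r_c^2)/\hbar$. This is exactly the D-bound, which Bousso \cite{Dbound} obtained from the GSL by a different argument, and it provides an independent check of Eq.~(\ref{Phi}).

In summary, we have bounded the area lost by a light-sheet which crosses a static spherical charged system of arbitrary compactness. Given the generalized covariant entropy bound, this establishes the bound of Zaslavskii, Hod, Bekenstein and Mayo for such systems, with or without a central black hole, and replaces it by the stronger inequality (\ref{main}). The new bound is saturated by all RN black holes and vanishes at the least energy which a system of given charge and radius can have. Its extension to rotating or nonspherical systems with strong gravity remains open.

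\end{document}
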